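\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\id}{id}

\def\vP{\vec{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}

\title{Directed paths and cube chains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	A theorem of Ziemia\'nski identifies the space of directed paths between two vertices of a pre-cubical set, up to natural homotopy equivalence, with the nerve of its cube chains. We give a short proof that applies to every finite pre-cubical set. An explicit semiflow pushes each path, together with its neighbours, into a cube chain, and a partition of unity turns this into a homotopy inverse. No reduction to tame, strict or naturally parametrized paths is needed. We also recover the permutohedral CW-structure of the model and its incidence numbers.
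\end{abstract}

\maketitle

\section{Introduction}

The executions of a Higher Dimensional Automaton \cite{Pr} are modelled by directed paths on a pre-cubical set \cite{FGR}, so one would like to describe spaces of such paths combinatorially. Ziemia\'nski \cite{Z1} found a functorial description in terms of cube chains. In this paper we prove his theorem by a direct construction. Apart from point-set topology, the proof of the homotopy equivalence uses only the homotopy invariance of homotopy colimits.

We keep the notation of \cite{Z1}. \emph{A pre-cubical set}, or \emph{$\square$--set}, $K$ consists of sets $K[n]$ of \emph{$n$--cubes} and maps $d^\varepsilon_i:K[n]\to K[n-1]$, where $\varepsilon\in\{0,1\}$ and $1\leq i\leq n$, with $d^\varepsilon_id^\eta_j=d^\eta_{j-1}d^\varepsilon_i$ for $i<j$. Maps that preserve this structure are \emph{$\square$--maps}. For $f:\{1,\dots,n\}\to\{0,1,*\}$ put $d_f=d_1^{f(1)}\cdots d_n^{f(n)}$, with $d_i^*=\id$. We write $d^\varepsilon_A$ for $d_f$ if $f$ equals $\varepsilon$ on $A$ and $*$ elsewhere, and $d^\varepsilon$ if $f\equiv\varepsilon$. A $\square$--set is \emph{non-self-linked} if $d_f(c)=d_g(c)$ holds only for $f=g$, and \emph{proper} if every cube $c$ is determined by the set $\{d^0(c),d^1(c)\}$. \emph{The non-looping length covering} $\tilde K$ of $K$ has cubes $(c,k)\in K[n]\times\Z$ and faces $d_i^\varepsilon(c,k)=(d_i^\varepsilon(c),k+\varepsilon)$.

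A \emph{bi-pointed} $\square$--set $(K,v,w)$ has two chosen vertices, which maps are required to preserve. We denote by $\vP(K)_v^w$ the space of directed paths from $v$ to $w$ in the geometric realization $|K|$ (see Section \ref{s:Wedges}).

\begin{df}
	\emph{A cube chain} from $v$ to $w$, of \emph{type} $(n_1,\dots,n_l)$, is a sequence $\bc=(c_1,\dots,c_l)$ with $c_k\in K[n_k]$, $n_k>0$, and
	\[
		d^0(c_1)=v,\qquad d^1(c_k)=d^0(c_{k+1}),\qquad d^1(c_l)=w.
	\]
	The empty chain is allowed if $v=w$. \emph{The dimension} of $\bc$ is $\sum_k(n_k-1)$. The poset $\Ch(K)_v^w$ is the set of cube chains with the order generated by
	\[
		d_{k,A}(\bc):=(c_1,\dots,c_{k-1},d^0_{\bar A}(c_k),d^1_A(c_k),c_{k+1},\dots,c_l)\leq \bc,
	\]
	where $A$ and $\bar A$ are complementary non-empty subsets of $\{1,\dots,n_k\}$.
\end{df}

Let $\square^\bc=\square^{n_1}\vee\dots\vee\square^{n_l}$ be the wedge of standard cubes in which the last vertex of each cube is glued to the first vertex of the next one. It is bi-pointed by its two ends, and the chain $\bc$ amounts to a bi-pointed $\square$--map $\bc:\square^\bc\to K$. Following \cite{Z2}, let $\cC(K)_v^w$ be the category whose objects are the cube chains and whose morphisms $\ba\to\bb$ are the bi-pointed $\square$--maps $m:\square^\ba\to\square^\bb$ with $\bb m=\ba$. Vertical bars around a poset or a category denote the realization of its nerve.

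\begin{thm}\label{t:Main}
	For every finite bi-pointed $\square$--set $(K,v,w)$ there are a space $E(K)_v^w$ and homotopy equivalences
	\[
		\vP(K)_v^w\xleftarrow{\;p\;}E(K)_v^w\xrightarrow{\;q\;}|\cC(K)_v^w|,
	\]
	all natural with respect to bi-pointed $\square$--maps.
\end{thm}

The main theorem of \cite{Z1} (Theorem 1.7 in the arXiv version) is the special case in which this category is a poset.

\begin{thm}\label{t:Poset}
	On finite bi-pointed $\square$--sets $(K,v,w)$ such that $\tilde K$ is non-self-linked, $\vP(K)_v^w$ and $|\Ch(K)_v^w|$ are naturally equivalent as functors into the homotopy category.
\end{thm}

\begin{rem}
	The hypothesis in \cite{Z1} is that $\tilde K$ is proper, and it is asserted and used there that proper $\square$--sets are non-self-linked. This implication is false \cite[Example 2.4]{R2}, and Example \ref{x:Circle} shows that the poset can have the wrong homotopy type if only properness is assumed. The hypothesis of \cite{Z1} must therefore be read as ``proper and non-self-linked''. Theorem \ref{t:Poset} covers that case without using properness, and Theorem \ref{t:Main} gives the correct model for all other finite $K$.
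\end{rem}

For completeness, we also derive the two supplements to the main theorem \cite[Theorems 1.8 and 1.10]{Z1}. For a set $A$ of $r$ positive integers let $\sgn(A)=(-1)^{\sum_{i\in A}i-(1+\dots+r)}$.

\begin{thm}\label{t:CW}
	Under the assumptions of \ref{t:Poset}, $|\Ch(K)_v^w|$ is a regular CW-complex with one closed cell $|\Ch_{\leq\bc}|$, of dimension $\dim(\bc)$, for every cube chain $\bc$, and $\square$--maps induce cellular maps. The cells have orientations $g_\bc$ such that, for $\bc$ of type $(n_1,\dots,n_l)$,
	\[
		\partial g_\bc=\sum_{k=1}^l\;\sum_{\emptyset\neq A\subsetneq\{1,\dots,n_k\}}(-1)^{n_1+\dots+n_{k-1}+k+|A|+1}\sgn(A)\,g_{d_{k,A}(\bc)}.
	\]
\end{thm}

The contribution of this paper is the proof; the statements are essentially known. The argument of \cite{Z1} passes to $\tilde K$, triangulates it, and applies a taming theorem for directed simplicial complexes in order to reduce to \emph{tame} paths, which change cubes only at vertices. It then parametrizes paths by length \cite{R1} and applies the nerve lemma. Raussen \cite{R2} gave a more elementary proof for proper non-self-linked $\square$--sets. He reduces to strictly increasing paths, covers their space using collars of cube chains, and tames the paths within each collar so that the nerve lemma applies. For general $K$, a weak equivalence $\vP(K)_v^w\simeq|\cC(K)_v^w|$ is proved in \cite{Z2}. There, taming is based on tracks and progress functions, and tame paths are then compared with a colimit, and the colimit with a homotopy colimit. Paliga and Ziemia\'nski \cite{PZ} upgraded this to a homotopy equivalence for finite $K$ by showing that the path space has the homotopy type of a CW-complex.

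Our proof rests on two observations. First, a lift of a path to a wedge $\square^\bc$ that meets the interior of each cube of the wedge is initial among all lifts of that path (Proposition \ref{p:Initial}). Second, there is a semiflow that carries a neighbourhood of any given path to a family of paths with such lifts (Proposition \ref{p:Local}). The chains that one path acquires at different times of the semiflow then form a simplex of the nerve, and a partition of unity selects a point in it.

Several ingredients are borrowed. Deforming paths by applying one time-dependent function to all coordinates is an idea from \cite[Section 6]{Z2} and \cite[Section 3]{R2}, and our semiflow is a variant of those deformations. Rounding coordinates at a threshold underlies the collars of \cite{R2}. The space $E(K)_v^w$ is the homotopy colimit of \cite{Z2}, with arbitrary parametrizations allowed. The use of a partition of unity follows Segal \cite[\S4]{S}, and the permutohedra of Section \ref{s:CW} come from \cite{Z1}.

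\section{Wedges of cubes}\label{s:Wedges}

In this Section we fix notation for paths, and describe paths and cube chains in a wedge. From now on $(K,v,w)$ is a finite bi-pointed $\square$--set, and $I=[0,1]$.

The realization $|K|$ is obtained from $\coprod_n K[n]\times I^n$ by identifying $\{d^\varepsilon_i(c)\}\times I^{n-1}$ with the face $x_i=\varepsilon$ of $\{c\}\times I^n$. We write $[c,x]$ for the class of $(c,x)$. This is a finite CW-complex, whose open cells are the \emph{open cubes} $c^\circ=\{[c,x]:\;x\in(0,1)^n\}$. For $z\in c^\circ$ put $\dim(z)=\dim(c)$. A path is \emph{directed} if it is a finite concatenation of paths $t\mapsto[c,x(t)]$ such that all coordinates of $x$ are continuous and non-decreasing. The space $\vP(K)_v^w$ of directed paths $I\to|K|$ from $v$ to $w$ carries the compact-open topology, which is metrizable. We use the same symbol for a $\square$--map and its realization. Two elementary facts will be needed.
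\begin{itemize}
	\item[(A)] A $\square$--map $f$ sends $c^\circ$ bijectively onto $f(c)^\circ$, keeping the coordinates. In particular, it preserves the function $\dim$.
	\item[(B)] A path along which $\dim$ is constant stays in one open cube. If the path is directed, its coordinates in that cube are non-decreasing.
\end{itemize}
The first part of (B) holds because the open $n$--cubes are the components of the set $\{\dim=n\}$. The second follows by applying the first to the pieces $x(t)$ in $I^n$.

Let $\bc$ have type $(n_1,\dots,n_l)$. We regard $|\square^\bc|$ as the union of the sets
\[
	\{(\mathbf{1},\dots,\mathbf{1})\}\times I^{n_k}\times\{(\mathbf{0},\dots,\mathbf{0})\}\subseteq I^{n_1}\times\dots\times I^{n_l},\qquad 1\leq k\leq l,
\]
which we call \emph{beads}. The space $\vP(\square^\bc)$ of directed paths between the two ends consists of the coordinatewise non-decreasing paths from $\mathbf{0}$ to $\mathbf{1}$ in this union.

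\begin{prp}\label{p:Contractible}
	The space $\vP(\square^\bc)$ is contractible.
\end{prp}
\begin{proof}
	Let $\mu$ replace the coordinates in each factor $I^{n_k}$ by their mean. The homotopy $(1-u)\beta+u\mu\beta$, $u\in I$, deforms $\vP(\square^\bc)$ onto the subspace of paths that run along the diagonals of the beads. This subspace is homeomorphic to the convex set of non-decreasing surjections $I\to[0,l]$.
\end{proof}

A cube chain from $\mathbf{0}$ to $\mathbf{1}$ in $\square^n$ is the same as an ordered partition $(A_1,\dots,A_j)$ of $\{1,\dots,n\}$ into non-empty blocks: its $i$--th cube raises the coordinates in $A_i$ from $0$ to $1$. A morphism with target $\bc$ is a cube chain in $\square^\bc$, that is, an ordered partition of each of the sets $\{1,\dots,n_k\}$. The last claim below is proved for non-self-linked $K$ in \cite[Section 2]{PZ}, by the same argument.

\begin{prp}\label{p:Morphisms}
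	A morphism $\ba\to\bc$ exists if and only if $\ba\leq\bc$, and every non-identity morphism raises the dimension. If $\tilde K$ is non-self-linked, then there is at most one morphism $\ba\to\bc$, so that $\cC(K)_v^w=\Ch(K)_v^w$.
\end{prp}
\begin{proof}
	Partitioning the $k$--th set as $(A,\bar A)$ and leaving the others whole gives a morphism $d_{k,A}(\bc)\to\bc$, which raises the dimension by one. Every morphism is a composite of such ones, since blocks can be split off one at a time. This proves the first sentence.

	A morphism $\ba\to\bc$ presents each $a_j$ as a face $d_f(c_k)$, and is determined by these pairs $(k,f)$. The numbers $k$ and $h=|f^{-1}(1)|$ depend only on $j$ and on the types of $\ba$ and $\bc$. If $\tilde K$ is non-self-linked, the equation $d_f(c_k,0)=(a_j,h)$ determines $f$.
\end{proof}

\section{Lifts of paths}

In this Section we single out the lifts of a path that have a universal property.

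\begin{df}
	\emph{A lift} of $\alpha\in\vP(K)_v^w$ is a pair $(\bc,\beta)$, where $\bc$ is a cube chain, $\beta\in\vP(\square^\bc)$ and $\bc\beta=\alpha$. The lift is \emph{full} if $\beta$ meets the interior of every bead.
\end{df}

\begin{prp}\label{p:Initial}
	Let $(\ba,\beta)$ and $(\bb,\gamma)$ be lifts of the same path $\alpha$, and assume that $(\ba,\beta)$ is full. Then there is exactly one morphism $m:\ba\to\bb$ such that $m\beta=\gamma$. For fixed $\ba$ and $\bb$, it is a locally constant function of the pair $(\beta,\gamma)$.
\end{prp}
\begin{proof}
	If $\ba$ is empty, then $\gamma$ is constant by (A) and (B), so $\bb$ is empty too. Otherwise, let $\ba=(a_1,\dots,a_l)$, let $J_k$ be the closed interval that $\beta$ spends in the $k$--th bead, and let $\beta_k:J_k\to I^{n_k}$ be the corresponding part of $\beta$. Choose $t_k\in J_k$ with $\beta_k(t_k)\in(0,1)^{n_k}$. Then $\alpha(t_k)\in a_k^\circ$. By (A), the cube $e_k$ of $\square^\bb$ with $\gamma(t_k)\in e_k^\circ$ satisfies $\bb(e_k)=a_k$. The morphism $m$ has to send the $k$--th bead to $e_k$, which proves uniqueness.

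	For existence, we show that
	\begin{equation}\label{e:Agree}
		\gamma(t)=[e_k,\beta_k(t)]\qquad\text{for $t\in J_k$.}
	\end{equation}
	The map $\bb$ sends both sides to $\alpha(t)$. By (A), they have the same dimension, and they are equal whenever they lie in the same open cube. So the closed set on which (\ref{e:Agree}) holds contains $t_k$. Suppose that it contains $t$, where $t_k\leq t<\max J_k$. No coordinate of $\beta_k(t)$ is $0$. Hence on some interval $[t,t+\epsilon)$ the coordinates equal to $1$ remain so, and the others remain in $(0,1)$. By (B), neither side of (\ref{e:Agree}) leaves its open cube during this interval, so the equality persists. This proves (\ref{e:Agree}) to the right of $t_k$. To the left of $t_k$ the argument is the same, with $0$ and $1$ exchanged.

	Evaluating (\ref{e:Agree}) at the ends of the intervals $J_k$ shows that $(e_1,\dots,e_l)$ is a cube chain between the ends of $\square^\bb$. This chain is the required map $m:\square^\ba\to\square^\bb$.

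	Finally, the conditions $m\beta=\gamma$, one for each morphism $m:\ba\to\bb$, divide the pairs $(\beta,\gamma)$ in question into finitely many disjoint closed sets. These sets are therefore open.
\end{proof}

\section{The semiflow}

In this Section we deform arbitrary paths into paths with full lifts, by pushing all coordinates away from the decreasing threshold $\theta(t)=(2-t)/3$. For $s\geq 0$ and $t,x\in I$ let
\begin{equation}
	\rho^s_t(x)=\max\bigl(0,\;\min\bigl(1,\;\theta(t)+2^s(x-\theta(t))\bigr)\bigr).
\end{equation}
This function is continuous, and non-decreasing in both $x$ and $t$. The map $\rho^s_t$ fixes $0$, $\theta(t)$ and $1$, and we have $\rho^0_t=\id$ and $\rho^s_t\rho^{s'}_t=\rho^{s+s'}_t$. Since $0$ and $1$ are fixed, applying $\rho^s_t$ to every coordinate defines a self-map of $|K|$, also denoted by $\rho^s_t$. By monotonicity, the formula
\[
	(R^s\alpha)(t)=\rho^s_t(\alpha(t))
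\]
defines a continuous map $[0,\infty)\times\vP(K)_v^w\to\vP(K)_v^w$. It satisfies
\begin{equation}\label{e:Flow}
	R^0=\id,\qquad R^sR^{s'}=R^{s+s'},\qquad R^s(f\alpha)=f(R^s\alpha)\quad\text{for every $\square$--map $f$.}
\end{equation}

For $t\in I$ and $z=[c,x]\in|K|$ define the cube $\kappa_t(z)=d_f(c)$, where $f(i)$ is $0$, $*$ or $1$ according as $x_i$ is less than, equal to or greater than $\theta(t)$. As $0<\theta(t)<1$, this does not depend on the representative $(c,x)$.

\begin{lem}\label{l:Point}
	Let $(t,z)\in I\times|K|$. For each sufficiently large $s$, there is a neighbourhood of $(t,z)$ all of whose points $(t',z')$ satisfy $\rho^s_{t'}(z')\in\kappa_t(z)^\circ$.
\end{lem}
\begin{proof}
	The point $z$ has finitely many representatives $(c,x)$. Let $s$ be so large that $2^s|x_i-\theta(t)|>1$ for all their coordinates $x_i\neq\theta(t)$. For $(t',x')$ close to $(t,x)$, the number $\rho^s_{t'}(x'_i)$ is $0$ if $x_i<\theta(t)$, is $1$ if $x_i>\theta(t)$, and lies in $(0,1)$ if $x_i=\theta(t)$. So the conclusion holds on a neighbourhood of the fibre over $(t,z)$ of the map $I\times\coprod_nK[n]\times I^n\to I\times|K|$. This suffices, because the map is closed.
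\end{proof}

\begin{prp}\label{p:Local}
	For every $\alpha\in\vP(K)_v^w$ there are an open neighbourhood $V$ of $\alpha$, a number $s\geq0$, a cube chain $\bc$ and a continuous map $\sigma:V\to\vP(\square^\bc)$ such that $(\bc,\sigma(\beta))$ is a full lift of $R^s\beta$ for all $\beta\in V$.
\end{prp}
\begin{proof}
	On each piece $[c,x(t)]$ of $\alpha$, the functions $x_i(t)-\theta(t)$ are strictly increasing. Hence $\kappa_t(\alpha(t))$ is a vertex except at finitely many times $0<t_1<\dots<t_l<1$. Let $c_k=\kappa_{t_k}(\alpha(t_k))\in K[n_k]$. By \ref{l:Point} and the continuity of evaluation, there are a number $s_0$, disjoint closed intervals $J_k\subseteq(0,1)$ containing $t_k$ in their interiors, and a neighbourhood $V$ of $\alpha$ such that
	\[
		(R^{s_0}\beta)(J_k)\subseteq c_k^\circ\qquad\text{for $\beta\in V$.}
	\]
	Let $T$ be the closure of $I\setminus\bigcup_kJ_k$. For $t\in T$, Lemma \ref{l:Point} gives a number $s$ and a neighbourhood of $(t,\alpha)$ whose points $(t',\beta)$ are such that $(R^s\beta)(t')$ is a vertex. The same neighbourhood serves for all larger $s$, since vertices are fixed. As $T$ is compact, we can shrink $V$ and choose $s\geq s_0$ so that $R^s\beta$ maps $T$ to vertices for all $\beta\in V$. Then $R^s\beta$ is constant on each component of $T$.

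	For $\beta\in V$ and $t\in J_k$, write $(R^{s_0}\beta)(t)=[c_k,y(t)]$ with $y(t)\in(0,1)^{n_k}$, and put $\beta_k(t)=\rho_t^{s-s_0}(y(t))\in I^{n_k}$. The path $\beta_k$ depends continuously on $\beta$, it is non-decreasing by (B), and
	\[
		(R^s\beta)(t)=[c_k,\beta_k(t)]\qquad\text{for $t\in J_k$.}
	\]
	For $\beta=\alpha$, all coordinates of $\beta_k(t_k)$ equal $\theta(t_k)$. After shrinking $V$ again, $\beta_k(t_k)$ is thus an interior point of $I^{n_k}$ for all $\beta\in V$. The endpoints of $\beta_k$ represent vertices, so by monotonicity they are $\mathbf{0}$ and $\mathbf{1}$. It follows that $\bc=(c_1,\dots,c_l)$ is a cube chain from $v$ to $w$. Let $\sigma(\beta)$ follow $\beta_k$ in the $k$--th bead during $J_k$, and be constant on each component of $T$.
\end{proof}

\begin{exa}
	The path $\alpha(t)=(2t,t)$ in the union $[0,2]\times I$ of two squares has no lift. Its coordinates meet the threshold at the times $2/7$, $1/2$ and $5/7$. For large $s$, the path $R^s\alpha$ runs along three edges: the bottom of the first square, the common edge, and the top of the second square.
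\end{exa}

\section{The homotopy equivalence}

In this Section we prove Theorems \ref{t:Main} and \ref{t:Poset}. Write $X=\vP(K)_v^w$ and $\cC=\cC(K)_v^w$.

Let $E=E(K)_v^w$ be the homotopy colimit of the functor $\bc\mapsto\vP(\square^\bc)$ on $\cC$. It is a quotient of the disjoint union of the spaces $\vP(\square^{\bc_0})\times\Delta^k$, one for each string of morphisms $\bc_0\to\dots\to\bc_k$. We write its points as
\[
	[\bc_0\to\dots\to\bc_k;\;\gamma;\;u_0,\dots,u_k].
\]
The identifications are as follows. An identity arrow may be contracted, the two weights being added. An object $\bc_j$ of weight $u_j=0$ may be omitted; if $j=0$, then $\gamma$ is replaced by its image in $\vP(\square^{\bc_1})$. The map $p:E\to X$ sends the point above to $\bc_0\gamma$, and $q:E\to|\cC|$ forgets $\gamma$. A $\square$--map $f$ acts on these points by replacing each $\bc_j$ by $f\bc_j$, which has the same wedge. Hence $p$ and $q$ are natural.

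\begin{proof}[\textbf{Proof of \ref{t:Main}}]
	A map of diagrams that is a homotopy equivalence at each object induces a homotopy equivalence of homotopy colimits \cite[Proposition 4G.1]{H}. (Diagrams in \cite{H} are indexed by $\Delta$--complexes; the nerve of $\cC$ is one, since non-identity morphisms raise the dimension.) So $q$ is a homotopy equivalence by \ref{p:Contractible}. We will construct a homotopy inverse $\Phi$ of $p$.

	Since $X$ is metrizable, it has a locally finite open cover by sets $V_i$ equipped with data $s_i,\bc_i,\sigma_i$ as in \ref{p:Local}. Choose a partition of unity $(\varphi_i)$ such that the closed support of $\varphi_i$ lies in $V_i$. Choose also a continuous function $s:X\to[0,\infty)$ with $s\geq s_i$ on $V_i$; locally a constant will do, and these constants can be patched by another partition of unity. Order the indices linearly so that $i\leq j$ implies $s_i\geq s_j$.

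	Let $i\leq j$ and $\alpha\in V_i\cap V_j$. By (\ref{e:Flow}), the pair $(\bc_j,R^{s_i-s_j}\sigma_j(\alpha))$ is a lift of $R^{s_i}\alpha$. So \ref{p:Initial} provides a unique morphism $m_{ij}:\bc_i\to\bc_j$, locally constant in $\alpha$, such that
	\begin{equation}\label{e:Transition}
		m_{ij}\,\sigma_i(\alpha)=R^{s_i-s_j}\sigma_j(\alpha).
	\end{equation}
	Uniqueness and (\ref{e:Flow}) give $m_{jk}m_{ij}=m_{ik}$. If $i_0<\dots<i_k$ are the indices $i$ with $\alpha\in V_i$, put
	\begin{equation}\label{e:Phi}
		\Phi(\alpha)=\bigl[\bc_{i_0}\to\dots\to\bc_{i_k};\;R^{s(\alpha)-s_{i_0}}\sigma_{i_0}(\alpha);\;\varphi_{i_0}(\alpha),\dots,\varphi_{i_k}(\alpha)\bigr]\in E.
	\end{equation}
	By (\ref{e:Transition}), omitting an index with $\varphi_i(\alpha)=0$ from this formula does not change its value. Paths close to $\alpha$ still lie in $V_{i_0}\cap\dots\cap V_{i_k}$, give the same morphisms, and make all other $\varphi_i$ vanish. Near $\alpha$, the map $\Phi$ is therefore given by (\ref{e:Phi}) with a fixed string, so it is continuous. We have $p\Phi(\alpha)=R^{s(\alpha)}\alpha$, and $R^{\tau s(\alpha)}\alpha$, $\tau\in I$, is a homotopy from $\id_X$ to $p\Phi$.

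	Now take $\xi=[\bb_0\to\dots\to\bb_r;\gamma;u_0,\dots,u_r]\in E$, and let $\alpha=p(\xi)=\bb_0\gamma$. If $\alpha\in V_i$, then $(\bb_0,R^{s_i}\gamma)$ is a lift of $R^{s_i}\alpha$. So \ref{p:Initial} provides a unique morphism $m_i:\bc_i\to\bb_0$, locally constant in $\gamma$, with $m_i\sigma_i(\alpha)=R^{s_i}\gamma$. By uniqueness, $m_jm_{ij}=m_i$. With $i_0<\dots<i_k$ as before, define $H_\tau(\xi)\in|\cC|$ as the point of the simplex
	\[
		\bc_{i_0}\to\dots\to\bc_{i_k}\to\bb_0\to\dots\to\bb_r
	\]
	that has the weights
	\[
		(1-\tau)\varphi_{i_0}(\alpha),\;\dots,\;(1-\tau)\varphi_{i_k}(\alpha),\;\tau u_0,\;\dots,\;\tau u_r.
	\]
	This is continuous in $(\gamma,u,\tau)$ for the same reason as $\Phi$. It also respects the identifications in $E$: if $u_0=0$ and $\gamma$ is replaced by its image under $m:\bb_0\to\bb_1$, then $m_i$ is replaced by $mm_i$, by uniqueness, and the other identifications do not affect $m_i$. Thus $H$ is a homotopy from $q\Phi p$ to $q$. Since $q$ is a homotopy equivalence, $\Phi p\simeq\id_E$.
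\end{proof}

\begin{proof}[\textbf{Proof of \ref{t:Poset}}]
	By \ref{p:Morphisms} we have $\cC(K)_v^w=\Ch(K)_v^w$. The natural equivalence is $qp^{-1}$, formed in the homotopy category.
\end{proof}

\begin{exa}\label{x:Circle}
	Let $Q$ have vertices $0,1,2$, an edge $a$ from $0$ to $1$, an edge $b$ from $1$ to $2$, and one square $c$ with $d^0_1(c)=d^0_2(c)=a$ and $d^1_1(c)=d^1_2(c)=b$. Both $Q$ and $\tilde Q$ are proper and self-linked. The poset $\Ch(Q)_0^2=\{(a,b)<(c)\}$ has a contractible nerve. However, there are two morphisms $(a,b)\to(c)$, so $\vP(Q)_0^2\simeq S^1$ by \ref{t:Main}. This agrees with \cite{PZ}, where this path space is shown to be homotopy equivalent to the space of unordered pairs of distinct points in the plane.
\end{exa}

\section{CW-decomposition}\label{s:CW}

In this Section we assume that $\tilde K$ is non-self-linked, and we read off the cells and their incidence numbers from permutohedra.

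The permutohedron $\Pi_n\subseteq\R^n$ is the convex hull of the permutations of $(1,\dots,n)$. It has dimension $n-1$, and its non-empty faces correspond to the ordered partitions of $N=\{1,\dots,n\}$, ordered by refinement \cite[Example 0.10]{Zg}. The facet $(A,\bar A)$ is the set on which $\sum_{i\in A}x_i$ is minimal. It is a translate of $\Pi_A\times\Pi_{\bar A}$, where $\Pi_A\subseteq\R^A$ is the copy of $\Pi_{|A|}$ given by the increasing enumeration of $A$. Under this identification, the faces of the product are labelled by concatenating partitions.

\begin{proof}[\textbf{Proof of \ref{t:CW}}]
	By \ref{p:Morphisms} and the description preceding it, $\Ch_{\leq\bc}$ is the poset of non-empty faces of the polytope $\Pi_\bc=\Pi_{n_1}\times\dots\times\Pi_{n_l}$, which has dimension $\dim(\bc)$. Barycentric subdivision gives a homeomorphism
	\[
		(\Pi_\bc,\partial\Pi_\bc)\cong(|\Ch_{\leq\bc}|,|\Ch_{<\bc}|).
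	\]
	Each open simplex of $|\Ch(K)_v^w|$ lies in the interior of exactly one of these balls, namely that of its largest vertex, and the boundary of each ball is a finite union of balls of lower dimension. So these homeomorphisms are the characteristic maps of a regular CW-structure. On facets they restrict to the characteristic maps of the chains $d_{k,A}(\bc)$. A $\square$--map $f$ sends the cell of $\bc$ onto the cell of $f\bc$, so it is cellular.

	Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and let $e_A=\sum_{i\in A}e_i$. Orient $\Pi_A$ by the tangent multivector $\omega_A$ for which $\omega_A\wedge e_A=\bigwedge_{i\in A}e_i$, the factors being in increasing order. Let $g_\bc$ be the product orientation of $\Pi_\bc$. For $|A|=r$, the facet $(A,\bar A)$ of $\Pi_n$ has the outward normal $\nu=re_{\bar A}-(n-r)e_A$, and $\nu\wedge e_N=-n\,e_A\wedge e_{\bar A}$. Therefore
	\[
		\nu\wedge\omega_A\wedge\omega_{\bar A}\wedge e_N
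		=(-1)^rn\,(\omega_A\wedge e_A)\wedge(\omega_{\bar A}\wedge e_{\bar A})
		=(-1)^r\sgn(A)\,n\,\omega_N\wedge e_N,
	\]
	because $\sgn(A)$ is the sign of the shuffle $(A,\bar A)$. The incidence number of this facet is thus $(-1)^r\sgn(A)$. For a facet in the $k$--th factor of $\Pi_\bc$, the product rule contributes the further sign
	\[
		(-1)^{(n_1-1)+\dots+(n_{k-1}-1)}=(-1)^{n_1+\dots+n_{k-1}+k+1}.\qedhere
	\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{FGR} L. Fajstrup, M. Raussen, E. Goubault, \emph{Algebraic topology and concurrency}, Theoret. Comput. Sci. 357 (2006), 241--278.

\bibitem{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{PZ} J. Paliga, K. Ziemia\'nski, \emph{Configuration spaces and directed paths on the final precubical set}, Fund. Math. 257 (2022); arXiv:2103.05336.

\bibitem{Pr} V. Pratt, \emph{Modeling concurrency with geometry}, Proc. 18th ACM Symposium on Principles of Programming Languages (1991), 311--322.

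\bibitem{R1} M. Raussen, \emph{Trace spaces in a pre-cubical complex}, Topology Appl. 156 (2009), 1718--1728.

\bibitem{R2} M. Raussen, \emph{Strictifying and taming directed paths in Higher Dimensional Automata}, Math. Structures Comput. Sci. 31 (2021); arXiv:2006.05797.

\bibitem{S} G. Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. Inst. Hautes \'Etudes Sci. 34 (1968), 105--112.

\bibitem{Zg} G. M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\bibitem{Z1} K. Ziemia\'nski, \emph{Spaces of directed paths on pre-cubical sets}, Appl. Algebra Engrg. Comm. Comput. 28 (2017), 497--525; arXiv:1605.08305.

\bibitem{Z2} K. Ziemia\'nski, \emph{Spaces of directed paths on pre-cubical sets II}, J. Appl. Comput. Topol. 4 (2020), 45--78; arXiv:1901.05206.

\end{thebibliography}

\end{document}
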